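\documentclass[12pt]{article}
\usepackage[left=1in,right=1in,top=1in,bottom=1.5in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ff}{{\mathcal F}}
\newcommand{\aaa}{{\mathcal A}}
\newcommand{\bb}{{\mathcal B}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\I}{{\mathcal I}}

\newtheorem{thm}{Theorem}
\newtheorem{opr}{Definition}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of an intersection theorem for $(-1,0,1)$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider vectors from $\{0,\pm1\}^n$ with $k$ coordinates equal to $+1$ and $\ell<k$ coordinates equal to $-1$. Frankl and Kupavskii found an exact recurrence in $n$ for the maximum number of such vectors with no scalar product equal to $-2\ell$. It holds for $n\ge 5k^2$ if $k>\ell+1$, and for $n\ge 2k^3$ if $k=\ell+1$. We give a short, self-contained proof, based on induction on $\ell$, which works in both cases for all $n\ge (k+\ell)^2$.
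\end{abstract}

The Erd\H os--Ko--Rado theorem \cite{EKR} says that, for $n\ge 2k$, at most $\binom{n-1}{k-1}$ of the $k$-element subsets of $[n]:=\{1,\ldots,n\}$ can be pairwise intersecting. In terms of characteristic vectors, it bounds the size of a family of $\{0,1\}$-vectors in which the least possible scalar product never occurs.

Results on forbidden scalar products have well-known geometric consequences. Frankl and Wilson \cite{FW} used $\{0,1\}$-vectors to bound the chromatic number of Euclidean space from below, and Raigorodskii \cite{Rai} improved their bound by allowing coordinates equal to $-1$. This led Frankl and Kupavskii \cite{FK1,FK2,FK3} to study Erd\H os--Ko--Rado type problems for $\{0,\pm1\}$-vectors. Related questions are treated in \cite{CK,LS}. The purpose of this note is to simplify the proof of the main theorem of \cite{FK3}.

\section{Families with no antipodal pairs}

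\begin{opr}
Let $k>\ell\ge 0$ and $n\ge k+\ell$. We write $\V(n,k,\ell)$ for the set of vectors in $\{0,\pm1\}^n$ that have $k$ entries $+1$ and $\ell$ entries $-1$. Two of its vectors are \emph{antipodal} if their scalar product is $-2\ell$. A subfamily of $\V(n,k,\ell)$ is \emph{intersecting} if it has no antipodal pair, and $g(n,k,\ell)$ is the largest size of such a subfamily.
\end{opr}

Each negative term of a scalar product uses a $-1$ of one of the two vectors. Thus scalar products in $\V(n,k,\ell)$ are at least $-2\ell$, and in an antipodal pair every $-1$ of either vector faces a $+1$ of the other. The case $\ell=0$ is the setting of the Erd\H os--Ko--Rado theorem. The case $\ell=1$ is also completely understood.

\begin{thm}[Frankl, Kupavskii \cite{FK1}]\label{thmone}
If $2k\le n\le k^2$, then $g(n,k,1)=k\binom{n-1}{k}$. If $n\ge k^2$, then $g(n+1,k,1)-g(n,k,1)=\binom nk$.
\end{thm}

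For general $\ell$, the paper \cite{FK2} determines $g(n,k,\ell)$ exactly for $2k\le n\le 3k-\ell$ and asymptotically as $n\to\infty$. The recurrence was extended to all $\ell$ in \cite{FK3}.

\begin{thm}[Frankl, Kupavskii \cite{FK3}]\label{thmfk}
Let $\ell\ge1$. Suppose that either $k>\ell+1$ and $n\ge 5k^2$, or $k=\ell+1$ and $n\ge 2k^3$. Then
\begin{equation}\label{eqmain}
g(n+1,k,\ell)-g(n,k,\ell)=\binom{n}{k+\ell-1}\binom{k+\ell-1}{\ell-1}.
\end{equation}
\end{thm}

We prove the following statement. It contains both cases of Theorem~\ref{thmfk}, because $k\ge2$ and so $(k+\ell)^2<4k^2\le\min\{5k^2,2k^3\}$.

\begin{thm}\label{thmmain}
The equality \eqref{eqmain} holds whenever $k>\ell\ge 1$ and $n\ge (k+\ell)^2$.
\end{thm}

The proof in \cite{FK3} starts from a structural lemma on the vectors of a shifted family. It then covers the vectors ending in $+1$ by several kinds of classes, builds a biregular bipartite graph for each class, and adds up the resulting weighted inequalities. We need none of these steps. Instead, we show that the \emph{exact} recurrence for $(k,\ell)$ follows from a \emph{rough} bound on the density of intersecting families for $(k-1,\ell-1)$ (Lemma~\ref{lemstep}). The same lemma then supplies the rough bound by induction (Lemma~\ref{lemdens}).

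The argument closest to ours is the proof of the recurrence for $\ell=1$ in \cite{FK1}. From there we take shifting, as well as the idea of fixing opposite signs in the coordinates $i$ and $n+1$ and averaging over $i$. For $\ell=1$ this produces cross-intersecting families of sets, which are handled in \cite{FK1} by Katona's circle method. We replace the circle by an inequality of Zhang \cite[Proposition~2.3]{Z} for vertex-transitive graphs, which rests on the no-homomorphism lemma of Albertson and Collins \cite{AC}. What is new here is this replacement and the induction on $\ell$ that it makes possible. All the borrowed steps are proved below.

\vskip+0.1cm
{\bf Remark. } It is suggested in \cite{FK3} that \eqref{eqmain} already holds for $n\ge (k+\ell-1)(k+\ell)/\ell$. We do not reach that range in general.

\section{Proof of Theorem~\ref{thmmain}}

Throughout, we put $s:=k+\ell$ and $d:=k-\ell$, so that $|\V(n,k,\ell)|=\binom ns\binom s\ell$. We also put
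$$\rho(n,k,\ell):=\frac{g(n,k,\ell)}{|\V(n,k,\ell)|}.$$
Permutations of coordinates preserve scalar products and act transitively on $\V(n,k,\ell)$. Hence a uniformly random permutation, applied to a largest intersecting family, gives a random intersecting family $\I$ with
\begin{equation}\label{eqrandom}
\Pr[\mathbf v\in\I]=\rho(n,k,\ell)\quad\text{for every }\mathbf v\in\V(n,k,\ell).
\end{equation}

\subsection{Shifting}

For a vector $\mathbf v$ of length $n+1$ and $i\in[n]$, let $\mathbf v^i$ be obtained from $\mathbf v$ by exchanging the coordinates $i$ and $n+1$.

\begin{lem}[cf.\ \cite{FK1}]\label{lemshift}
There is a largest intersecting family $\ff\subset\V(n+1,k,\ell)$ such that $\mathbf v^i\in\ff$ whenever $\mathbf v\in\ff$ and $v_i<v_{n+1}$.
\end{lem}

\begin{proof}
Among the largest intersecting families, choose $\ff$ minimizing $\sum_{\mathbf v\in\ff}v_{n+1}$. Fix $i$, and replace by $\mathbf v^i$ every $\mathbf v\in\ff$ for which $v_i<v_{n+1}$ and $\mathbf v^i\notin\ff$. The size of the family does not change.

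The new family is intersecting. Indeed, it is enough to check a pair in which $\mathbf v$ was replaced and $\mathbf w$ was not. If $w_i\ge w_{n+1}$, then
$$\langle\mathbf v^i,\mathbf w\rangle=\langle\mathbf v,\mathbf w\rangle+(v_{n+1}-v_i)(w_i-w_{n+1})>-2\ell.$$
Otherwise $\mathbf w^i\in\ff$, and $\langle\mathbf v^i,\mathbf w\rangle=\langle\mathbf v,\mathbf w^i\rangle>-2\ell$. Each replacement decreases the sum that we minimized, so no vector was replaced.
\end{proof}

\subsection{Deleting two coordinates}

\begin{lem}\label{lemstep}
Let $k>\ell\ge1$, $n\ge s$ and $\theta\ge\max\big\{\frac \ell s,\,\rho(n-1,k-1,\ell-1)\big\}$. Then
$$g(n+1,k,\ell)-g(n,k,\ell)\le\theta\binom n{s-1}\binom s\ell.$$
\end{lem}

\begin{proof}
Take $\ff$ from Lemma~\ref{lemshift}. Let $\aaa$ and $\bb$ consist of its vectors ending in $-1$ and in $+1$, respectively. At most $g(n,k,\ell)$ vectors of $\ff$ end in $0$, so it suffices to bound $|\aaa|+|\bb|$.

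Put $\U:=\V(n-1,k-1,\ell-1)$ and $\rho:=\rho(n-1,k-1,\ell-1)$. For $i\in[n]$, define $\aaa_i,\bb_i\subset\U$ by deleting the coordinates $i$ and $n+1$ from the vectors of
$$\{\mathbf v\in\aaa: v_i=+1\}\quad\text{and}\quad\{\mathbf v\in\bb: v_i=-1\},$$
respectively. By Lemma~\ref{lemshift}, we have $\bb_i\subset\aaa_i$. Moreover, no vector of $\bb_i$ is antipodal to a vector of $\aaa_i$. Indeed, restoring the two deleted coordinates would turn the scalar product $-2(\ell-1)$ into $-2\ell$.

It follows that, for any intersecting $\I\subset\U$, the family $\bb_i\cup\big(\I\cap(\aaa_i\setminus\bb_i)\big)$ is intersecting, and so has at most $\rho|\U|$ members. Taking $\I$ random as in \eqref{eqrandom} and passing to expectations, we get Zhang's inequality in the form
$$|\bb_i|+\rho\,|\aaa_i\setminus\bb_i|\le\rho\,|\U|.$$
Since $|\aaa_i\setminus\bb_i|\le|\U|$, this remains true with $\rho$ replaced by $\theta\ge\rho$. Using $\ell\le s\theta$, we obtain
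$$\ell|\aaa_i|+k|\bb_i|=s|\bb_i|+\ell|\aaa_i\setminus\bb_i|\le s\big(|\bb_i|+\theta|\aaa_i\setminus\bb_i|\big)\le s\theta|\U|.$$
Now sum over $i\in[n]$. As $\sum_i|\aaa_i|=k|\aaa|$ and $\sum_i|\bb_i|=\ell|\bb|$, we conclude that
\[
|\aaa|+|\bb|\le\theta\,\frac{sn}{k\ell}\binom{n-1}{s-2}\binom{s-2}{\ell-1}=\theta\binom n{s-1}\binom s\ell.\qedhere
\]
\end{proof}

\subsection{Density}

\begin{lem}\label{lemdens}
If $k>\ell\ge0$ and $n\ge 2s$, then
$$\rho(n,k,\ell)\le\frac\ell s+\frac d{n-s+1}.$$
\end{lem}

\begin{proof}
We use induction on $\ell$ and, for fixed $k$ and $\ell$, on $n$. If $\V(n,k,\ell)$ has $r$ pairwise antipodal vectors, then $\rho(n,k,\ell)\le 1/r$ by \eqref{eqrandom}. This settles both base cases. For $\ell=0$, vectors with disjoint supports give $r=\lfloor n/k\rfloor\ge(n-k+1)/k$. For $n=2s\ge 2k$, an antipodal pair exists, and $\frac12=\frac\ell s+\frac d{2s}\le\frac\ell s+\frac d{s+1}$.

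Let $\ell\ge1$ and $n\ge2s$. We pass from $n$ to $n+1$. The bound for $(n-1,k-1,\ell-1)$ reads
\begin{equation}\label{eqprev}
\rho(n-1,k-1,\ell-1)\le\frac{\ell-1}{s-2}+\frac d{n-s+2}=\frac\ell s+\frac d{n-s+2}-\frac d{s(s-2)}.
\end{equation}
Since $0<s-2\le n-s+2$, Lemma~\ref{lemstep} applies with $\theta=\frac\ell s+\frac{s-1}s\cdot\frac d{n-s+2}$. Dividing its conclusion by $\binom{n+1}s\binom s\ell$ and using the bound for $(n,k,\ell)$, we get
\begin{align*}
\rho(n+1,k,\ell)&\le\frac{n-s+1}{n+1}\,\rho(n,k,\ell)+\frac s{n+1}\,\theta\\
&\le\frac\ell s+\frac d{n+1}\Big(1+\frac{s-1}{n-s+2}\Big)=\frac\ell s+\frac d{n-s+2}.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thmmain}}

For the lower bound we use the construction from \cite{FK1,FK3}. Append a $0$ to each vector of a largest intersecting family in $\V(n,k,\ell)$, and add all $\binom n{s-1}\binom{s-1}{\ell-1}$ vectors of $\V(n+1,k,\ell)$ that end in $-1$. An added vector can be antipodal only to a vector ending in $+1$, and there are none. Thus the new family is intersecting.

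For the upper bound, note that $n\ge s^2$ implies $n\ge 2s$ and $n-s+2\ge s(s-2)$. So \eqref{eqprev} holds by Lemma~\ref{lemdens}, and it gives $\rho(n-1,k-1,\ell-1)\le\ell/s$. Lemma~\ref{lemstep} with $\theta=\ell/s$ now yields
$$g(n+1,k,\ell)-g(n,k,\ell)\le\frac\ell s\binom n{s-1}\binom s\ell=\binom n{s-1}\binom{s-1}{\ell-1}.$$
This proves \eqref{eqmain}. \qed

\begin{thebibliography}{99}

\bibitem{AC} M.O. Albertson and K.L. Collins, \textit{Homomorphisms of $3$-chromatic graphs}, Discrete Math. 54 (1985), 127--132.

\bibitem{CK} D. Cherkashin and S. Kiselev, \textit{Independence numbers of Johnson-type graphs}, arXiv:1907.06752.

\bibitem{EKR} P. Erd\H os, C. Ko and R. Rado, \textit{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford Ser. (2) 12 (1961), 313--320.

\bibitem{FK1} P. Frankl and A. Kupavskii, \textit{Erd\H os--Ko--Rado theorem for $\{0,\pm1\}$-vectors}, J. Combin. Theory Ser. A 155 (2018), 157--179.

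\bibitem{FK2} P. Frankl and A. Kupavskii, \textit{Families of vectors without antipodal pairs}, Studia Sci. Math. Hungar. 55 (2018), 231--237.

\bibitem{FK3} P. Frankl and A. Kupavskii, \textit{Intersection theorems for $(-1,0,1)$-vectors}, arXiv:2004.08721.

\bibitem{FW} P. Frankl and R.M. Wilson, \textit{Intersection theorems with geometric consequences}, Combinatorica 1 (1981), 357--368.

\bibitem{LS} I. Lobatskii and Y. Shubin, \textit{On the maximum number of vectors in $\{0,\pm1\}^n$ with forbidden inner products}, arXiv:2606.12178.

\bibitem{Rai} A.M. Raigorodskii, \textit{On the chromatic number of a space}, Russian Math. Surveys 55 (2000), 351--352.

\bibitem{Z} H. Zhang, \textit{Primitivity and independent sets in direct products of vertex-transitive graphs}, J. Graph Theory 67 (2011), 218--225; arXiv:1007.0655.

\end{thebibliography}

\end{document}
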